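\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\bfb}{{\boldsymbol{b}}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\SSMT}{\mathcal{SSMT}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hT}{{\hat T}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\lead}{lead}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
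\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Leading Terms and the Mixed Multiset Partition Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract} Wilson proved that the simple modules of the mixed multiset partition algebra have explicit bases indexed by semistandard multiset partition tableaux. That proof combines a signed straightening algorithm with a dimension count obtained from super RSK. We give a short proof that needs neither. We grade tabloids so that the defining idempotent preserves degree, and observe that it kills the leading term of a polytabloid with weakly increasing colors exactly when the colored tableau is not semistandard. This gives both spanning and linear independence. The enumerative identity behind super multiset RSK and the decompositions of a polynomial ring in commuting and anticommuting variables follow as corollaries.

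\section{Introduction}

Let $e$ be a degree-preserving idempotent on a finite-dimensional graded vector space, and let $P$ be an $e$-stable subspace, not necessarily graded. Write $\lead(P)$ for the span of the top-degree components of the elements of $P$. Then
\begin{align}\label{eq:lead}
    \lead(eP)=e\,\lead(P).
\end{align}
So to cut a basis of $P$ down to a basis of $eP$, it can be enough to know what $e$ does to leading terms. One need not find the relations among the projected vectors or know $\dim(eP)$ in advance.

We apply this principle to the mixed multiset partition algebra $\MP_{\bfa,\bfb}(n)$, which Wilson \cite{Wil} introduced as a generalization of the algebras of \cite{NPS,OZHowe}. For $n\geq 2\abs\bfa+2\abs\bfb$ it is the centralizer of $S_n$ on $\Sym^\bfa(\C^n)\otimes\bigwedge^\bfb(\C^n)$. Its simple modules are obtained by applying an idempotent $e$ to the partition algebra modules of Halverson and Jacobson \cite{HJ}. The main theorem of \cite{Wil}, Theorem~5.5 there,\footnote{Statement numbers in \cite{Wil} refer to the arXiv version.} says that the projected vectors indexed by semistandard multiset partition tableaux form a basis of each simple module.

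In \cite{Wil}, spanning is proved by projecting Garnir relations and tracking their signs and a column dominance order. Independence is then proved for all the modules at once. This takes a basis of the algebra, semisimplicity, and a bijection built on Muth's super RSK correspondence \cite{Muth}. The other results closest to the theorem are these:
\begin{itemize}
    \item In \cite{WilDiagram}, Wilson constructs the corresponding bases when there are no exterior powers.
    \item In \cite{OZ}, Orellana and Zabrocki use characters and the Pieri rules to compute $S_n$-multiplicities which equal the dimensions of these modules. Their theorem can replace super RSK in the proof above, but the straightening is still needed.
    \item For tableaux with one letter per box, there are the standard basis theorems of \cite{ABW,GRS,Axtell} and the semistandard homomorphisms of James \cite{James} and of Lim and Tan \cite{LT}.
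\end{itemize}

The proof given here treats one module at a time. Apart from the definition of the modules, its only input is that the standard polytabloids form a basis of an ordinary Specht module. That fact involves no repeated entries or parities, and the definition of the modules already depends on it.

The tools are familiar. Equation \eqref{eq:lead} is the fact from invariant theory that averaging commutes with passing to an associated graded space. Leading terms are the usual way to prove independence in a standard basis theorem \cite{James,Sagan,Axtell}, and filtrations of a Specht module that are stable under a Young subgroup appear in work of James and Peel \cite{JP}. Our sign computations are of the same kind as those in \cite[Lemmas 4.2, 4.3 and 5.3]{Wil}, and we carry them out in full. The simplification comes from using one leading-term computation for spanning as well as for independence.

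The sections proceed in the following order.

In Section~\ref{sec:prelim}, we define the tableaux and the partition algebra modules.

In Section~\ref{sec:leading}, we introduce the grading and prove two lemmas about it.

In Section~\ref{sec:reps}, we deduce the basis theorem (Theorem~\ref{thm:basis}).

Finally, in Section~\ref{sec:decomp}, we derive the $S_n$- and $GL_n$-decompositions of \cite[Section 6]{Wil}, again without insertion.

\section{Preliminaries and Definitions}\label{sec:prelim}

\subsection{Colors and Signs}

Fix sequences $\bfa=(\bfa_1,\dots,\bfa_k)$ and $\bfb=(\bfb_1,\dots,\bfb_m)$ of non-negative integers. Let $N=\abs\bfa+\abs\bfb$ be the sum of all their entries, and put $[N]=\{1,\dots,N\}$. We use the letters
\[1<\dots<k<\ov1<\dots<\ov m,\]
the last $m$ of which are \defn{barred}. The \defn{coloring map} $\kappa$ is the weakly increasing map from $[N]$ to these letters that takes the value $i$ exactly $\bfa_i$ times and the value $\ov j$ exactly $\bfb_j$ times. The \defn{color} of a subset $B\subseteq[N]$ is the multiset $\kappa(B)$.

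A multiset is \defn{even} or \defn{odd} according to its number of barred letters, counted with multiplicity. Sets and multisets are compared in the \defn{last-letter order}: write them as weakly decreasing words and compare lexicographically, a proper prefix being smaller.

Let $G=S_\bfa\times S_\bfb$ be the group of permutations of $[N]$ that preserve $\kappa$. For $g\in G$, let $\chi(g)$ be the sign of the permutation that $g$ induces on the numbers of barred color. The idempotent of interest is
\[e=e_{\bfa,\bfb}=\frac1{\abs G}\sum_{g\in G}\chi(g)\,g,\]
and it satisfies $eg=\chi(g)e$ for $g\in G$.

Suppose $p$ is a color-preserving permutation of the blocks of a set partition of $[N]$. Write $\dot p$ for the permutation of $[N]$ that maps each block $B$ increasingly onto $p(B)$. Since $\kappa$ is weakly increasing, $\dot p$ lies in $G$, and $p\mapsto\dot p$ is an injective homomorphism. If $p$ exchanges just two blocks, then $\dot p$ consists of one transposition for each letter of their common color, so
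\begin{align}\label{eq:swap}
    \chi(\dot p)=\begin{cases}
        +1&\text{if that color is even,}\\
        -1&\text{if that color is odd.}
    \end{cases}
\end{align}

\subsection{Tableaux}

Fix $n\geq2N$. Let $\Lambda$ be the set of $\lambda\vdash n$ for which $\lambda^*=(\lambda_2,\lambda_3,\dots)$ has size at most $N$, and fix $\lambda\in\Lambda$. Rows of Young diagrams are numbered from the bottom.

A \defn{set partition tableau} of shape $\lambda$ is made from a set partition of $[N]$ by placing one block in each box above the first row and assigning the remaining blocks to the first row. The blocks in the first row are unordered. We draw them in increasing order at its right end and leave its other boxes empty. At least $n-N\geq\lambda_2$ boxes are empty, so a block in the first row never shares a column with another block.

A \defn{multiset partition tableau} is made in the same way from a partition of the multiset $\kappa([N])$ into nonempty multisets, again called blocks. We call it \defn{monotone} if its rows and columns weakly increase in the last-letter order. It is \defn{semistandard} if it is monotone and
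\begin{enumerate}
    \item[(S1)] no barred letter occurs twice in a block,
    \item[(S2)] no odd block occurs twice in a row, including the first row,
    \item[(S3)] no even block occurs twice in a column.
\end{enumerate}
In \cite{OZ,Wil}, condition (S1) is imposed as a convention on multiset partitions. The semistandard tableaux of shape $\lambda$ form the set $\SSMT(\lambda,\bfa,\bfb)$.

Coloring the blocks of a set partition tableau $T$ gives a multiset partition tableau $\kappa(T)$, and we call $T$ a \defn{lift} of $\kappa(T)$. The group $S_N$ acts on set partition tableaux by relabeling. The lifts of a given multiset partition tableau form a single $G$-orbit: to pass between two of them, match their blocks by position and color and map each block increasingly onto its partner.

\begin{example}
For $\bfa=(2)$ and $\bfb=(3)$, here is a lift of a semistandard tableau:
\[
T=\begin{ytableau}25\\14\\ {}&{}&\none[\cdots]&3\end{ytableau}
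\qquad\qquad
\kappa(T)=\begin{ytableau}1\ov1\\1\ov1\\ {}&{}&\none[\cdots]&\ov1\end{ytableau}
\]
\end{example}

\subsection{Representations of the Partition Algebra}

The \defn{tabloid} $\{T\}$ of a set partition tableau $T$ records only the blocks and the row in which each lies. Let $M$ be the complex vector space with basis the tabloids of shape $\lambda$. It is a permutation module for $S_N$. Let $C_T$ be the group of permutations of the blocks of $T$ that keep every block in its column. For $c\in C_T$, write $cT$ for the result of replacing each block $B$ by $c(B)$. The \defn{polytabloid} of $T$ is
\[v_T=\sum_{c\in C_T}\sgn(c)\{cT\}\in M,\]
where $\sgn(c)$ is the sign of $c$ as a permutation of blocks. We have $gv_T=v_{gT}$ for $g\in S_N$, so the span $P_N^\lambda$ of all polytabloids is an $S_N$-submodule of $M$.

The following is the standard basis theorem for the Specht module $S^{\lambda^*}$, with blocks serving as the entries.

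\begin{theorem}[{\cite[Theorem 2.6.5]{Sagan}}]\label{thm:specht}
Fix a set partition of $[N]$, a choice of the $\abs{\lambda^*}$ blocks that lie above the first row, and any total order on those blocks. The span of the polytabloids $v_T$ with these data has as a basis those $v_T$ for which $T$ increases along rows and columns above the first row.
\end{theorem}

Different set partitions or choices of blocks involve disjoint sets of tabloids. Hence $P_N^\lambda$ has a basis of the $v_T$ with $T$ increasing in the last-letter order, every other $v_T$ expands in this basis by the Specht module rule applied above the first row, and permutations act by relabeling. This is exactly the simple module of the partition algebra $P_N(n)$ constructed in \cite[Sections 3.4 and 4]{HJ} and used in \cite[Section 2.5]{Wil}, restricted to $\C S_N\subseteq P_N(n)$, with the same vectors $v_T$. Since $e\in\C S_N$, we will not need the action of the other diagrams.

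\section{Leading Terms of Polytabloids}\label{sec:leading}

\begin{definition}
Number the colors of subsets of $[N]$ by $1,2,\dots$ in last-letter order, and let $\rk(B)$ be the number given to $\kappa(B)$. Order $\Z^2$ lexicographically. The \defn{weights} of a block $B$ and of a set partition tableau $T$ are
\[w(B)=(\rk(B),\max B),\qquad w(T)=\sum_{B}\row_T(B)\,w(B),\]
where the sum is over the blocks of $T$ and $\row_T(B)$ is the index of the row containing $B$. The \defn{degree} $\deg T$ is the first coordinate of $w(T)$. We call $T$ \defn{sorted} if the weights of its blocks increase along rows and columns above the first row.
\end{definition}

Weight and degree depend only on $\{T\}$. The degree is constant on $G$-orbits, so it gives a grading of $M$ that $e$ preserves. Write $M_{<d}$ for the span of the tabloids of degree less than $d$.

The blocks of a set partition have distinct weights. By Theorem~\ref{thm:specht}, the $v_T$ with $T$ sorted therefore span $P_N^\lambda$. If $T$ is sorted, then $\kappa(T)$ is monotone.

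Among the distinct rearrangements of a sequence $(x_i)$ in $\Z$ or $\Z^2$, the weakly increasing one is the unique maximizer of $\sum_i ix_i$, because exchanging adjacent terms $x_i>x_{i+1}$ raises the sum. Applying this to each column gives two inequalities for $c\in C_T$.
\begin{enumerate}
    \item[(R1)] If $T$ is sorted and $c\neq1$, then $w(cT)<w(T)$.
    \item[(R2)] If $\kappa(T)$ is monotone and $c$ does not preserve colors, then $\deg cT<\deg T$.
\end{enumerate}

\begin{lemma}\label{lem:lower}
Every $v\in P_N^\lambda\cap M_{<d}$ is a linear combination of polytabloids $v_S$ with $S$ sorted and $\deg S<d$.
\end{lemma}

\begin{proof}
Assume $v\neq0$ and write $v=\sum_S\alpha_Sv_S$ with distinct sorted $S$ and nonzero coefficients. Among these tableaux choose $T$ of largest weight. If $\{cS\}=\{T\}$ for one of the $S$ and some $c\in C_S$, then $c=1$ by (R1), and then $S=T$ because both have increasing rows. So $\{T\}$ has coefficient $\alpha_T\neq0$ in $v$. Hence $\deg S\leq\deg T<d$ for every $S$ in the sum.
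\end{proof}

\begin{lemma}\label{lem:leading}
Suppose $\kappa(T)$ is monotone and $d=\deg T$. There is an integer $\gamma_T$ such that
\[ev_T\equiv\gamma_T\,e\{T\}\pmod{M_{<d}},\]
and $\gamma_T\,e\{T\}\neq0$ if and only if $\kappa(T)$ is semistandard.
\end{lemma}

\begin{proof}
Let $K$ be the color-preserving subgroup of $C_T$. By (R2), the terms of $v_T$ with $c\notin K$ lie in $M_{<d}$. For $c\in K$ we have $e\{cT\}=e\dot c\{T\}=\chi(\dot c)e\{T\}$. This proves the congruence with
\[\gamma_T=\sum_{c\in K}\sgn(c)\chi(\dot c).\]

A homomorphism from a finite group to $\{\pm1\}$ has nonzero sum exactly when it is trivial. The group $K$ is generated by exchanges of two blocks of the same color in the same column. By \eqref{eq:swap}, the value of $\sgn(c)\chi(\dot c)$ on such an exchange is $-1$ for an even color and $+1$ for an odd color. Thus $\gamma_T\neq0$ if and only if (S3) holds.

Now let $H$ be the stabilizer of $\{T\}$ in $G$. For $g\in G$, the coefficient of $g\{T\}$ in $e\{T\}$ is $\abs G^{-1}\chi(g)\sum_{h\in H}\chi(h)$. So $e\{T\}\neq0$ exactly when $\chi$ is trivial on $H$. Each $h\in H$ induces a permutation $p$ of the blocks preserving rows and colors, and $\dot p^{-1}h$ maps every block to itself. Therefore $H$ is generated by
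\begin{itemize}
    \item the transpositions of two numbers of the same color in one block, and
    \item the elements $\dot p$, where $p$ exchanges two blocks of the same color in one row.
\end{itemize}
The character $\chi$ is trivial on all generators of the first kind exactly when (S1) holds. By \eqref{eq:swap}, it is trivial on all those of the second kind exactly when (S2) holds. Thus
\begin{align}\label{eq:orbit}
    e\{T\}\neq0\iff\text{$\kappa(T)$ satisfies (S1) and (S2)},
\end{align}
which completes the proof.
\end{proof}

\section{Representations of \texorpdfstring{$\MP_{\bfa,\bfb}(n)$}{MPab(n)}}\label{sec:reps}

\begin{definition}[{\cite{Wil}}]
The \defn{mixed multiset partition algebra} is $\MP_{\bfa,\bfb}(n)=eP_N(n)e$. It acts on $\MP_{\bfa,\bfb}^\lambda=eP_N^\lambda$ for each $\lambda\in\Lambda$. For $\hT\in\SSMT(\lambda,\bfa,\bfb)$, choose a lift $T$ and set
\[y_\hT=ev_T.\]
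\end{definition}

Wilson uses a particular lift, the standardization. Any other lift is $gT$ for some $g\in G$, and $ev_{gT}=\chi(g)ev_T$. So the choice affects $y_\hT$ only by a sign.

\begin{theorem}[{\cite[Theorem 5.5]{Wil}}]\label{thm:basis}
For all $\bfa$ and $\bfb$, all $n\geq2\abs\bfa+2\abs\bfb$ and all $\lambda\in\Lambda$, the vectors $y_\hT$ with $\hT\in\SSMT(\lambda,\bfa,\bfb)$ are a basis of $\MP_{\bfa,\bfb}^\lambda$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:leading}, the top-degree component of $y_\hT$ is the nonzero vector $\gamma_Te\{T\}$, which is supported on the $G$-orbit of $\{T\}$. This orbit determines the colors in each row, and hence the monotone tableau $\hT$. The top-degree components of the $y_\hT$ therefore have disjoint supports. In a nontrivial linear combination, those of largest degree cannot cancel, so the $y_\hT$ are linearly independent.

Let $Y$ be their span. It remains to show that $ev_T\in Y$ for every sorted $T$, which we do by induction on $d=\deg T$. If $\kappa(T)$ is semistandard, then $ev_T=\pm y_{\kappa(T)}\in Y$. Otherwise $ev_T\in P_N^\lambda\cap M_{<d}$ by Lemma~\ref{lem:leading}. Lemma~\ref{lem:lower} then gives $ev_T=\sum_S\alpha_Sv_S$, a possibly empty sum over sorted $S$ of degree less than $d$. Since $e^2=e$,
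\[ev_T=\sum_S\alpha_S\,ev_S,\]
and this lies in $Y$ by induction.
\end{proof}

\begin{example}
When an odd block repeats in a row, $ev_T$ drops in degree but need not vanish. Take $\bfa$ empty, $\bfb=(2,1)$ and $\lambda^*=(2,1)$, so that $e=\frac12(1-(1\,2))$. With the empty first row omitted, the sorted tableaux and their colorings are
\[
T=\begin{ytableau}3\\1&2\end{ytableau}\ \mapsto\ \begin{ytableau}\ov2\\ \ov1&\ov1\end{ytableau}
\qquad\qquad
S=\begin{ytableau}2\\1&3\end{ytableau}\ \mapsto\ \begin{ytableau}\ov1\\ \ov1&\ov2\end{ytableau}
\]
and only $\kappa(S)$ is semistandard. Let $z_i$ be the tabloid with $i$ in the top row, so that $\deg z_1=\deg z_2<\deg z_3$. Then $v_T=z_3-z_1$ and $v_S=z_2-z_1$. The idempotent kills the leading term $z_3$ of $v_T$, leaving $ev_T=\frac12v_S$. Applying $e$ again gives $ev_T=\frac12ev_S$.
\end{example}

\begin{remark}
The proof works with any total order on multisets in place of the last-letter order. It also gives a basis of $eP_N^\lambda$ when the polytabloids are taken over any field in which $\abs G$ is invertible. Indeed, Theorem~\ref{thm:specht} holds over every field \cite[Section 8]{James}, and $\abs H$ and $\abs K$ divide $\abs G$.
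\end{remark}

The count that \cite{Wil} uses to prove the theorem is now a consequence of it. Recall that $P_N(n)$ has a basis of diagrams $\LL_\pi$, indexed by the set partitions $\pi$ of two copies of $[N]$. Color each copy by $\kappa$, using a separate copy of the alphabet. Let $\hat\Pi_{2(\bfa,\bfb)}$ be the set of resulting multiset partitions in which no block repeats a barred letter and no odd block is repeated.

\begin{corollary}\label{cor:count}
For $n\geq2N$, the simple $\MP_{\bfa,\bfb}(n)$-modules are the $\MP_{\bfa,\bfb}^\lambda$ with $\SSMT(\lambda,\bfa,\bfb)\neq\emptyset$, and
\[\abs{\hat\Pi_{2(\bfa,\bfb)}}=\dim\MP_{\bfa,\bfb}(n)=\sum_{\lambda\in\Lambda}\abs{\SSMT(\lambda,\bfa,\bfb)}^2.\]
\end{corollary}

\begin{proof}
The algebra $P_N(n)$ is semisimple, and the $P_N^\lambda$ for $\lambda\in\Lambda$ are its distinct simple modules \cite{HJ}. Hence $P_N(n)\cong\bigoplus_\lambda\End(P_N^\lambda)$, and so $eP_N(n)e\cong\bigoplus_\lambda\End(eP_N^\lambda)$. With Theorem~\ref{thm:basis}, this gives the list of simple modules and the second equality.

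The element $e\LL_\pi e$ is a signed average over the $(G\times G)$-orbit of $\pi$. Taking one nonzero average from each orbit that has one therefore gives a basis of $\MP_{\bfa,\bfb}(n)$, as in \cite[Theorem 4.5]{Wil}. The orbits correspond to the colored partitions. View $\pi$ as a one-row tabloid on $2N$ points, with color-preserving group $G\times G$. Then \eqref{eq:orbit} shows that the average is nonzero exactly when the colored partition lies in $\hat\Pi_{2(\bfa,\bfb)}$.
\end{proof}

This recovers the equality of cardinalities in \cite[Proposition 3.3]{Wil}, though not the explicit bijection given there.

\section{Decompositions of Multivariate Polynomial Rings}\label{sec:decomp}

Consider the polynomial ring in $k$ sets of $n$ commuting variables and $m$ sets of $n$ anticommuting variables. As a $GL_n$-module, its component of multidegree $(\bfa,\bfb)$ is
\[R_n^{\bfa,\bfb}\cong\bigotimes_{i=1}^k\Sym^{\bfa_i}(\C^n)\otimes\bigotimes_{j=1}^m\bigwedge\nolimits^{\bfb_j}(\C^n)\cong e\,(\C^n)^{\otimes N}.\]
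Both decompositions below come from applying $e$ to a Schur--Weyl duality.

\subsection{As an \texorpdfstring{$S_n$}{Sn}-module}

The first is the case $n\geq2N$ of \cite[Theorem 3.1]{OZ}, which is also the case treated in \cite[Theorem 6.2]{Wil}.

\begin{corollary}
For $n\geq2N$,
\[R_n^{\bfa,\bfb}\cong\bigoplus_{\lambda\in\Lambda}(S^\lambda)^{\oplus\abs{\SSMT(\lambda,\bfa,\bfb)}}.\]
\end{corollary}

\begin{proof}
Under the commuting actions of $S_n$ and $P_N(n)$, we have $(\C^n)^{\otimes N}\cong\bigoplus_{\lambda\in\Lambda}S^\lambda\otimes P_N^\lambda$ \cite[Section 2.5]{HJ}. Apply $e$ and use Theorem~\ref{thm:basis}.
\end{proof}

\subsection{As a \texorpdfstring{$GL_n$}{GLn}-module}

For $\mu\vdash N$, let $\SSMT'(\mu,\bfa,\bfb)$ be the set of fillings of $\mu$ by the letters of $\kappa([N])$, one per box, that weakly increase along rows and columns, with no barred letter repeated in a row and no unbarred letter repeated in a column. Write $GL_n^\mu$ for the simple polynomial module of highest weight $\mu$.

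\begin{corollary}[{\cite[Theorem 6.3 and Corollary 6.5]{Wil}}]
For every $n\geq1$,
\[R_n^{\bfa,\bfb}\cong\bigoplus_{\mu\vdash N,\ \ell(\mu)\leq n}(GL_n^\mu)^{\oplus\abs{\SSMT'(\mu,\bfa,\bfb)}}.\]
In terms of complete homogeneous, elementary and Schur functions,
\[h_\bfa e_\bfb=\sum_{\mu\vdash N}\abs{\SSMT'(\mu,\bfa,\bfb)}\,s_\mu.\]
\end{corollary}

\begin{proof}
For the shape $\lambda=(N,\mu)\vdash2N$, every block is a singleton above the first row, so $P_N^\lambda$ is the Specht module $S^\mu$. Theorem~\ref{thm:basis} gives $\dim(eS^\mu)=\abs{\SSMT'(\mu,\bfa,\bfb)}$. Now apply $e$ to the classical decomposition $(\C^n)^{\otimes N}\cong\bigoplus_{\ell(\mu)\leq n}GL_n^\mu\otimes S^\mu$. Taking characters with $n\geq N$ gives the second formula.
\end{proof}

\end{document}
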